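\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the strict inequality for the chemical distance
in two-dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Damron, Hanson and Sosoe: in critical
bond percolation on $\ZZ^2$, the expected length of the shortest crossing of
a box of side $2n$ is smaller than that of the lowest crossing by a power
of $n$.

Shortcuts are cut out of short open circuits in an auxiliary configuration,
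which is independent of the lowest crossing but agrees with the original
configuration above it. The circuits come from the FKG inequality, and planar
duality assembles them into a crossing. The argument requires no five-arm
points, no shielding paths, and no conditioning on arm events.
\end{abstract}

\section{Introduction}

This note concerns the length of the shortest open path between the vertical
sides of a square in critical Bernoulli bond percolation. Our purpose is to
give a simple proof of the following result of M.~Damron, J.~Hanson and
P.~Sosoe \cite{DHS21}.

\begin{thm}\label{thm: main}
For critical bond percolation on $\ZZ^2$, denote by $H_n$ the event that
$[-n,n]^2$ has an open horizontal crossing. On $H_n$, write $S_n$ and $L_n$
for the numbers of edges in the shortest and in the lowest such crossing.
There exist $\delta>0$ and $C<\infty$ such that
\begin{equation}
\EE[S_n\mid H_n]\le Cn^{-\delta}\,\EE[L_n\mid H_n]\quad\text{for all }n\ge1.
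\end{equation}
\end{thm}

The quantity $S_n$ is known as the \underline{chemical distance} across the
box. It is expected to grow like $n^{d_{\min}}$, and simulations give
$d_{\min}\approx1.13$ \cite{ZYDZ}. The determination of this exponent is one
of the problems in O.~Schramm's list \cite{Schramm}. For site percolation on
the triangular lattice, its existence was recently established by
\DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY}, without an explicit
value.

Away from criticality, in the supercritical phase, chemical distances grow
linearly \cite{AP}. At criticality they do not: Aizenman and Burchard
\cite{AB} showed that all macroscopic open paths have dimension greater than
one. An upper bound is supplied by the lowest crossing, whose expected length
is of order $n^2\pi_3(n)$, with $\pi_3$ the three-arm probability \cite{MZ}.
H.~Kesten and Y.~Zhang \cite{KZ} asked whether $S_n/L_n$ tends to zero in
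probability. Damron, Hanson and Sosoe proved this in \cite{DHS17}, and then
obtained Theorem~\ref{thm: main} in \cite{DHS21}. Their method has since been
extended to the radial distance \cite{SR} and to the random cluster model
\cite{Reeves}.

The proof in \cite{DHS21} produces a shortcut around an edge from an
intricate event which prescribes the shape of the lowest crossing near that
edge. It then needs a large deviation estimate for such events, conditional
on three arms. Its authors deliberately avoid conditioning on the lowest
crossing, since arm estimates give no control of lengths in the rough domain
above it.

We do condition on the lowest crossing, but we never estimate a length in
that domain. Instead we resample every edge that is not above the crossing.
The result is an ordinary critical configuration, independent of the
crossing, in which it is easy to find short open circuits. The portions of
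these circuits above the crossing are open in the original configuration,
and a portion is no longer than the whole. We also never compare a shortcut
with the particular segment it bypasses. A first moment bound on the total
length of all the circuits is enough, so it does not matter how they overlap.

Two ideas are taken from the earlier proofs: that a path confined to a thin
region is short \cite{DHS17}, and that one should iterate on expected lengths
\cite{DHS21}. The independence of the region above the lowest crossing goes
back to Harris \cite{Harris}. Gluing short crossings together, and rerouting
a path along cheap circuits in annuli, are familiar devices in the study of
Liouville metrics; see \cite{DD,GM}. The background estimates we quote are
listed in Section~\ref{sec: notations}. Each of them is also an input to
\cite{DHS21}, and we use no result proved in that paper.

\section{Outline of the proof}

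Let $s(m)$ be the expected length of the shortest crossing of a rectangle of
height $m$, given that there is one. We prove by induction that
$s(m)\le Am^{2-\delta}\pi_3(m)$. A large parameter $K$ is fixed throughout.

\begin{enumerate}
\item[Step 1.] \textbf{Short circuits.} A square of side $r$ can be encircled
by a chain of $O(K)$ rectangles of size $r/K$. By the FKG inequality, with
probability at least $p=p(K)>0$ it is surrounded by an open circuit of length
$O(Ks(r/K))$. The three-arm exponent is less than one, so the induction
hypothesis makes this length smaller than $Ar^{2-\delta}\pi_3(r)$ by a power
of $K$.

\item[Step 2.] \textbf{Construction of a shorter crossing.} In the resampled
configuration, select the maximal dyadic squares which have such a circuit.
The circuits of the selected squares met by the lowest crossing, together
with the edges of that crossing outside these squares, contain an open
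crossing in the original configuration.

\item[Step 3.] \textbf{Iteration.} The selection is independent of the lowest
crossing, so the expected length of the new crossing is computed from
unconditional three-arm probabilities. Each scale offers an independent
chance $p$ of a circuit, and so most selected squares are large. When
$\delta$ is small compared with $p$, the gain from Step~1 closes the
induction.
\end{enumerate}

\section{Notations}\label{sec: notations}

Under $\PP$, the edges of $\ZZ^2$ are independently open or closed with
probability $1/2$. The dual edge $e^*$ is called closed when $e$ is.
Distances are measured in the $\ell^\infty$ norm, $B(x,r)=x+[-r,r]^2$, and
logarithms are in base~2. The letters $C$ and $c$ stand for positive absolute
constants, which may change between occurrences. In particular, they do not
depend on the parameters $K$, $\delta$ and $A$.

\subsection{Crossings}

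For an integer $m\ge1$, a \underline{rectangle of height $m$} is one of
$[0,m]^2$ and $[0,2m]\times[0,m]$. A \underline{crossing} of such a rectangle
$R$ is a self-avoiding lattice path in $R$ from the left side to the right
side, which meets these sides only at its endpoints. Let $H(R)$ be the event
that an open crossing exists. On $H(R)$, let $l$ be the lowest open crossing
and $S(R)$ the least number of edges in an open crossing. Put
\[
s(m)=\max\big\{\EE[S(R)\mid H(R)]: R\text{ a rectangle of height }m\big\}.
\]

A \underline{dual crossing} is a dual path which starts at height $m+1/2$,
ends at height $-1/2$, and has all its other vertices in $R$. For a crossing
$\sigma$, let $U(\sigma)$ be the set of edges which some dual crossing
traverses before it traverses any edge of $\sigma$. These edges lie strictly
above $\sigma$. We use three textbook facts \cite{BR,Grimmett,Kesten82}.
\begin{enumerate}[(P1)]
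\item A set of edges of $R$ contains a crossing if and only if every dual
crossing traverses an edge of the set.
\item The event $\{l=\sigma\}$ is determined by the edges outside
$U(\sigma)$.
\item If $e$ is an edge of $l$, then an endpoint of $e^*$ is joined to height
$-1/2$ by a closed dual path.
\end{enumerate}
By the Russo--Seymour--Welsh theorem \cite[Section 11.7]{Grimmett}, there is
$c_0\in(0,1)$ such that for rectangles of every height,
\begin{equation}\label{eqn: rsw}
\PP(H(R))\ge c_0.
\end{equation}

\subsection{Three-arm probabilities}

For integers $1\le r<t$, let $\pi_3(r,t)$ be the probability that $B(0,r)$ is
joined to $\partial B(0,t)$ by two vertex-disjoint open paths and by a closed
dual path. Set $\pi_3(t,t)=1$ and $\pi_3(t)=\pi_3(1,t)$. The other usual
conventions change these quantities by bounded factors. We quote the
following estimates, in which $\beta\in(0,1)$ is an absolute constant,
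$1\le r\le t$, and $n\ge1$:
\begin{align}
\pi_3(r)\,\pi_3(r,t)&\le C\pi_3(t),\label{eqn: qm}\\
\pi_3(r,t)&\ge c(r/t)^\beta,\label{eqn: ab}\\
\EE[L_n\mid H_n]&\ge cn^2\pi_3(n).\label{eqn: mz}
\end{align}
The first is quasimultiplicativity; see \cite{Kesten87},
\cite[Proposition 12]{Nolin}, or \cite[Proposition 6.3]{DMT}. The second is
the Aizenman--Burchard dimension bound \cite{AB} applied to the lowest
crossing, and is recorded in this form in \cite[Lemma 2.1]{DHS17}. The third
is the Morrow--Zhang estimate \cite{MZ}; see \cite[Section 1]{DHS17} for the
square lattice. Together, \eqref{eqn: qm} and \eqref{eqn: ab} give
\begin{equation}\label{eqn: ratio}
\pi_3(r)\le C(t/r)^\beta\,\pi_3(t),\quad 1\le r\le t.
\end{equation}
We write $\gamma=(1-\beta)/2$.

\subsection{Dyadic squares}

A \underline{dyadic square} of side $r\in\{1,2,4,\ldots\}$ is a set
$Q=z+[0,r)^2$ with $z\in r\ZZ^2$. It contains $r^2$ vertices, and any two
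dyadic squares are nested or disjoint. Denote by $3Q$ and $4Q$ the closed
squares concentric with $Q$ of sides $3r$ and $4r$. For $x\in Q$,
\begin{equation}\label{eqn: inclusions}
B(x,3r/2)\subset 4Q\subset B(x,5r/2).
\end{equation}
The \underline{frame} of $Q$ is $4Q\setminus\operatorname{int}(3Q)$. If
$Q\subsetneq Q'$, then $Q'$ has side at least $2r$, so
$4Q\subset\operatorname{int}(3Q')$. Hence distinct nested squares have
disjoint frames.

\section{Definition of $G_Q$}\label{sec: GQ}

Let $K\ge2$ be a power of 2, to be chosen in Section~\ref{sec: main_proof}.
Set
\begin{equation}\label{eqn: p-delta}
p=(c_0/2)^{50K},\qquad
\delta=\min\Big\{\gamma,\ \frac12\log\frac1{1-p}\Big\}.
\end{equation}
Thus $0<\delta\le\gamma<1$ and $1-p\le4^{-\delta}$. Define also
\[
\lambda(1)=1,\qquad \lambda(r)=100K\,s(r/K)\quad\text{for }r=K,2K,4K,\ldots
\]

\begin{df}
For a dyadic square $Q$ of side $r\ge K$, the event $G_Q$ occurs if the frame
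of $Q$ contains an open circuit which surrounds $\operatorname{int}(3Q)$ and
has at most $\lambda(r)$ edges.
\end{df}

\begin{lma}\label{lem: circuit}
For every such $Q$, we have $\PP(G_Q)\ge p$.
\end{lma}

\begin{proof}
Put $w=r/K$. Surround $3Q$ by the ring of $12K+4$ square tiles of side $w$
which touch it from outside. Since $w\le r/2$, the ring lies in the frame.
Ask for a horizontal and a vertical open crossing of each tile, and for a
lengthwise open crossing of each domino formed by two consecutive tiles. Ask
also that each of these crossings have at most $2s(w)$ edges.

This makes $3(12K+4)\le50K$ requirements, and each is an increasing event.
Each has probability at least $c_0/2$, by \eqref{eqn: rsw}, Markov's
inequality and lattice symmetry. By the FKG inequality, they hold
simultaneously with probability at least $p$.

When they do, the crossings of two consecutive dominoes are joined inside
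their common tile. In a corner tile they meet each other, and in any other
tile both meet the transverse crossing of the tile. The union of the
crossings therefore contains a circuit around the hole of the ring. This
union has at most $50K\cdot2s(w)=\lambda(r)$ edges.
\end{proof}

\section{Iteration}\label{sec: iteration}

This section is devoted to the inductive step, from which
Theorem~\ref{thm: main} follows at once.

\begin{prop}\label{prop: main}
There is an absolute constant $C_1$ with the following property. Let $K\ge2$
be a power of 2, let $\delta$ be given by \eqref{eqn: p-delta}, and let $A>0$
and $m\ge1$. If
\begin{equation}\label{eqn: hypothesis}
s(w)\le Aw^{2-\delta}\pi_3(w)\quad\text{for all integers }1\le w<m,
\end{equation}
then
\[
s(m)\le C_1(AK^{-\gamma}+K)\,m^{2-\delta}\pi_3(m).
\]
\end{prop}

We build a crossing in Section~\ref{sec: construction}, prove two probability
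bounds in Section~\ref{sec: estimates}, and combine them in
Section~\ref{sec: improvement}. Fix a rectangle $R$ of height $m$, and for a
vertex $x$ of $R$ put
\[
d(x)=\max\{1,\operatorname{dist}(x,\partial R)\}.
\]

\subsection{Construction of a shorter crossing}\label{sec: construction}

Let $\omega$ have law $\PP(\,\cdot\mid H(R))$, let $l$ be its lowest open
crossing, and let $\tilde\omega$ be an independent configuration with law
$\PP$. Write $\hat\PP$ and $\hat\EE$ for the joint probability and
expectation. Define
\[
\omega'(e)=\begin{cases}
\omega(e)&\text{if }e\in U(l),\\
\tilde\omega(e)&\text{otherwise.}
\end{cases}
\]
By (P2), the conditional law of $\omega'$ given $\{l=\sigma\}$ is $\PP$,
whatever the value of $\sigma$. In other words,
\begin{equation}\label{eqn: independence}
\omega'\text{ has law }\PP\text{ and is independent of }l.
\end{equation}

Call a dyadic square $Q$ \underline{good} if its side is at least $K$,
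$4Q\subset R$, and $\omega'\in G_Q$. For a vertex $x$ of $R$, let $Q(x)$ be
the largest good square containing $x$. If there is none, let $Q(x)$ be the
dyadic square of side 1 containing $x$. Write $r(x)$ for the side of $Q(x)$.

We call the squares $Q(x)$ \underline{cells}. They are determined by
$\omega'$ alone, and they partition the vertices of $R$. By
\eqref{eqn: inclusions}, we always have $r(x)\le d(x)$. We say that $l$
\underline{visits} a square if one of its vertices lies in that square.

\begin{lma}\label{lem: crossing}
In the configuration $\omega$,
\begin{equation}\label{eqn: pathwise}
S(R)\le\sum_{x\in R\cap\ZZ^2}\frac{\lambda(r(x))}{r(x)^2}\,
\mathbf 1_{\{l\text{ visits }Q(x)\}}.
\end{equation}
\end{lma}

\begin{proof}
For each good cell $Q$ visited by $l$, choose an $\omega'$-open circuit
$\mathcal C_Q$ as in the definition of $G_Q$. Let $\Gamma$ consist of
\begin{enumerate}
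\item the edges of these circuits which belong to $U(l)$, and
\item the edges of $l$ with both endpoints in cells of side 1.
\end{enumerate}
All edges of $\Gamma$ are open in $\omega$, since $\omega=\omega'$ on $U(l)$.
The number of edges of the second kind is at most the number of cells of
side~1 visited by $l$. So $\#\Gamma$ is at most the sum of $\lambda(r)$ over
the visited cells, $r$ being the side of the cell. This sum is the right side
of \eqref{eqn: pathwise}, because a cell of side $r$ contains $r^2$ vertices.

It remains to check that $\Gamma$ contains a crossing, and for this we use
(P1). Let $\zeta$ be a dual crossing, and let $e$ be the first edge of $l$
that it traverses. If $e\notin\Gamma$, then $e$ has an endpoint in a good
cell $Q$. The dual edge $e^*$ then lies in $\operatorname{int}(3Q)$, hence
inside $\mathcal C_Q$. On the other hand, $\zeta$ starts outside $R$, hence
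outside $\mathcal C_Q$. So $\zeta$ traverses an edge of $\mathcal C_Q$ before
it traverses $e$. By the choice of $e$, that edge is in $U(l)$, and therefore
in $\Gamma$. In either case $\zeta$ traverses an edge of $\Gamma$.
\end{proof}

\subsection{Two estimates}\label{sec: estimates}

The first estimate involves only $l$, and the second only $\omega'$. In both,
$x$ is a vertex of $R$ and $d=d(x)$.

\begin{lma}\label{lem: visit}
If $Q$ is a fixed dyadic square of side $r\le d$ containing $x$, then
\[
\hat\PP(l\text{ visits }Q)\le C\,\frac{\pi_3(d)}{\pi_3(r)}.
\]
\end{lma}

\begin{proof}
We may suppose $r<d$, so that $B(x,d)\subset R$. If $l$ visits $Q$, it has an
edge $e$ such that $e$ and $e^*$ lie in $B(x,r)$. The two parts of $l$ on
either side of $e$, and the closed dual path from (P3), are three arms from
$B(x,r)$ to $\partial B(x,d)$. By \eqref{eqn: rsw}, the probability in
question is at most $\pi_3(r,d)/c_0$. Now apply \eqref{eqn: qm}.
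\end{proof}

\begin{lma}\label{lem: cell}
Let $\rho(x)=\max\{r(x),K\}$. Then
$\hat\EE[\rho(x)^{-\delta}]\le10\,d^{-\delta}$.
\end{lma}

\begin{proof}
Let $u>K$, and consider the dyadic squares containing $x$ whose sides lie in
$[u,2d/5]$. Their number $N$ is at least $\log(d/(5u))$, and each satisfies
$4Q\subset R$ by \eqref{eqn: inclusions}. Their frames are disjoint. By
\eqref{eqn: independence} and Lemma~\ref{lem: circuit}, they are therefore
good independently of one another, each with probability at least $p$. If
$\rho(x)<u$, none of them is good, so
\[
\hat\PP(\rho(x)<u)\le(1-p)^N\le4^{-\delta N}\le(5u/d)^{2\delta}.
\]
For $0<u\le K$ the left side is zero, so the final bound holds for all $u>0$.
It says that $Z=(d/(5\rho(x)))^\delta$ satisfies $\hat\PP(Z>z)\le z^{-2}$ for
all $z>0$. Hence $\hat\EE Z\le2$, and
$\hat\EE[\rho(x)^{-\delta}]\le2\cdot5^\delta d^{-\delta}\le10\,d^{-\delta}$.
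\end{proof}

\subsection{Improvement by iteration}\label{sec: improvement}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
Take expectations in \eqref{eqn: pathwise}, conditioning first on $\omega'$.
This fixes the cells and, by \eqref{eqn: independence}, leaves the law of $l$
unchanged. Lemma~\ref{lem: visit} gives
\begin{equation}\label{eqn: central}
\EE[S(R)\mid H(R)]\le C\sum_{x\in R\cap\ZZ^2}\pi_3(d(x))\,
\hat\EE\left[\frac{\lambda(r(x))}{r(x)^2\,\pi_3(r(x))}\right].
\end{equation}

Suppose $r=r(x)\ge K$. Since $r\le d(x)\le m$, we can apply
\eqref{eqn: hypothesis} with $w=r/K$. Using also \eqref{eqn: ratio} and
$1-\beta-\delta\ge\gamma$, we get
\[
\frac{\lambda(r)}{r^2\pi_3(r)}
\le100AK^{\delta-1}r^{-\delta}\,\frac{\pi_3(r/K)}{\pi_3(r)}
\le CAK^{\beta+\delta-1}r^{-\delta}
\le CAK^{-\gamma}\rho(x)^{-\delta}.
\]
If instead $r(x)=1$, the ratio on the left equals 1, which is at most
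$K\cdot K^{-\delta}=K\rho(x)^{-\delta}$. By Lemma~\ref{lem: cell}, the
expectation on the right side of \eqref{eqn: central} is thus at most
$C(AK^{-\gamma}+K)\,d(x)^{-\delta}$.

For each $d\in\{1,\ldots,m\}$, at most $12m$ vertices have $d(x)=d$. A second
use of \eqref{eqn: ratio} yields
\[
\sum_{x\in R\cap\ZZ^2}\pi_3(d(x))\,d(x)^{-\delta}
\le Cm^{1+\beta}\pi_3(m)\sum_{d=1}^m d^{-\beta-\delta}
\le\frac{C}{\gamma}\,m^{2-\delta}\pi_3(m).
\]
Since $\gamma$ is an absolute constant, we have shown that
\[
\EE[S(R)\mid H(R)]\le C_1(AK^{-\gamma}+K)\,m^{2-\delta}\pi_3(m)
\]
with $C_1$ absolute. This holds for both rectangles of height $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main_proof}

Choose $K\ge2$, a power of 2, such that $C_1K^{-\gamma}\le1/2$. This
determines $\delta>0$ through \eqref{eqn: p-delta}. Put $A=2C_1K$, so that
$C_1(AK^{-\gamma}+K)\le A$. The hypothesis \eqref{eqn: hypothesis} is empty
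when $m=1$, so Proposition~\ref{prop: main} and induction give
\[
s(m)\le Am^{2-\delta}\pi_3(m)\quad\text{for all }m\ge1.
\]
The box $[-n,n]^2$ is a translate of $[0,2n]^2$, and $\pi_3$ is
nonincreasing. Hence, by \eqref{eqn: mz},
\[
\EE[S_n\mid H_n]\le s(2n)\le4An^{2-\delta}\pi_3(n)
\le CAn^{-\delta}\,\EE[L_n\mid H_n]
\]
for all $n\ge1$. \qed

\end{document}
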